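# Two fibres suffice: a short proof of the Wang–Zhou finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhou proved that a closed orientable 3-manifold maps with degree one onto only finitely many Sol manifolds and Seifert manifolds with infinite fundamental group. We give a short proof. Beyond the standard description of the targets, it uses only Poincaré duality and the fact that a hyperbolic triangle has area at most $\pi$.

## 1. Introduction

Unless stated otherwise, 3-manifolds are closed, connected and oriented, and are counted up to homeomorphism. Homology has integer coefficients. We say that $M$ *1-dominates* $N$ if there is a map $M\to N$ of degree one.

**Theorem** (Wang–Zhou [WZ, Theorem 1]). *A closed orientable 3-manifold $M$ 1-dominates only finitely many closed orientable 3-manifolds that are Seifert manifolds with infinite fundamental group or Sol manifolds.*

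**Previous work.** The difficult targets are the Seifert manifolds with hyperbolic base orbifold. The proof in [WZ] treats them with four separate tools.

- The Meeks–Scott theorem on finite group actions [MS] reduces the problem to orientable bases.
- The Boileau–Zieschang computation of ranks [BZ] bounds the genus and the number of cone points.
- For Euler number zero, the proof uses the Thurston norm and Gabai's theorem that it equals the singular norm [Ga].
- For non-zero Euler number, it uses the Seifert volume of Brooks and Goldman [BG].

Finiteness was proved for hyperbolic targets by Soma [So], and for spherical targets by Hayat-Legrand, Wang and Zieschang [HWZ]. After work of Boileau, Rubinstein and Wang [BRW], Liu [Li] proved it for all targets and any fixed non-zero degree. For Seifert targets with non-zero Euler number, these later papers adapt the earlier arguments; see [BRW, Lemma 5.2] and [Li, §6].

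**What is new.** We replace all four tools by one elementary argument, which does not depend on the Euler number or on the orientability of the base. Delete one regular fibre from the target, and kill a second one in first homology. Then:

1. the resulting group determines the base orbifold up to finite ambiguity;
2. it is a direct summand of the group obtained in the same way from the preimages of the two fibres in $M$;
3. after a homotopy, the fibres can be chosen so that their preimages have bounded combinatorial complexity.

The rest of the proof uses torsion in $H_1$, as in [WZ], and is written out in full. The proof is complete at the end of §5. Section 6 shows that the method also covers finite fundamental groups, and that it bounds hyperbolic bases for maps of any non-zero degree.

**Credit for ideas.** Straightening simplices is due to Thurston. Guth [Gu] combined it with averaging over the target to find a simple point preimage and bound Hopf invariants. Agol and Liu [AL] used areas of straightened triangles in the base orbifold to study cone points of large order. Lemma 1 is a relative form of the classical Umkehr splitting. The matrix reduction in §5 is Lagrange's reduction of binary quadratic forms.

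## 2. The targets

We use the following textbook facts; see [Or] and [Sc, §§3–5].

**Seifert invariants.** The base orbifold $O$ of a Seifert manifold $N$ is a closed surface $F$ with cone points of orders $a_1,\dots,a_n\ge2$. The manifold is determined by $O$ and integers $b,b_1,\dots,b_n$, where $0<b_i<a_i$ and $\gcd(a_i,b_i)=1$. Put
$$\chi(O)=\chi(F)-\sum_i\Big(1-\frac1{a_i}\Big),\qquad e=-b-\sum_i\frac{b_i}{a_i}.$$
Thus *fixing $O$ and bounding $|e|$ leaves only finitely many $N$.*

If $F$ is non-orientable, its orientation cover induces a double cover of $N$ with Euler number $2e$. If $F$ is orientable of genus $g$, then
$$H_1(N)=\mathbb Z^{2g}\oplus\Big\langle h,c_1,\dots,c_n\ \Big|\ a_ic_i+b_ih=0,\ \ \sum_i c_i=bh\Big\rangle, \tag{1}$$
where $h$ is the class of a regular fibre. Deleting a regular fibre from $N$ deletes the last relation.

For any $F$, let $A$ be the fibre over a regular point $x$. Killing a regular fibre in $\pi_1(N\setminus A)$ gives
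$$\pi_1^{\rm orb}(O\setminus x)=\mathbb Z^{*r}*\mathbb Z/a_1*\dots*\mathbb Z/a_n,\qquad r=2-\chi(F). \tag{2}$$

**Geometry of the base.** If $\chi(O)>0$ and $\pi_1N$ is infinite, then $N$ is $S^2\times S^1$ or $\mathbb{RP}^3\#\mathbb{RP}^3$. There are seven bases with $\chi(O)=0$.

If $\chi(O)<0$, then $N$ is modelled on $\mathbb H^2\times\mathbb R$ or $\widetilde{SL}_2(\mathbb R)$. In both cases the fibration $N\to O$ lifts to a Riemannian submersion $p:\widetilde N\to\mathbb H^2$. The group $\pi_1N$ acts isometrically on both spaces, $p$ is equivariant, and the quotient of $\mathbb H^2$ is $O$. Moreover,
$$\operatorname{area}(O)=-2\pi\chi(O)\ge 2\pi/42. \tag{3}$$
To check this classical inequality, note that $-\chi(O)\ge1/6$ unless $O$ is a sphere with three cone points. In that case the sorted triple of orders is termwise at least $(2,3,7)$, $(2,4,5)$ or $(3,3,4)$.

**Sol manifolds.** A Sol manifold is either a torus bundle whose monodromy $\Phi\in SL_2(\mathbb Z)$ has $|\operatorname{tr}\Phi|>2$, or a union of two twisted $I$-bundles over the Klein bottle. In the second case, the double cover that unwraps both $I$-bundles is a torus bundle of the first kind.

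## 3. A splitting lemma

For disjoint closed subsets $A,B$ of a 3-manifold $X$, define
$$G(X;A,B)=\operatorname{coker}\big(H_1(B)\to H_1(X\setminus A)\big).$$

**Lemma 1.** *Let $f:M\to N$ have degree one. Let $A,B\subset N$ be disjoint closed sets whose preimages $A',B'$ are subcomplexes of a triangulation of $M$. Then $G(N;A,B)$ is a direct summand of $G(M;A',B')$. In particular, taking $A=B=\emptyset$, the group $H_1(N)$ is a direct summand of $H_1(M)$.*

*Proof.* For open $V\subset N$, the map $f^{-1}V\to V$ is proper. So Poincaré duality [Ha, §3.3] defines
$$f^!:\ H_1(V)\cong H^2_c(V)\xrightarrow{\,f^*\,}H^2_c(f^{-1}V)\cong H_1(f^{-1}V).$$
These maps commute with inclusions of open sets. They also satisfy $f_*f^!=(\deg f)\,\mathrm{id}$. Indeed, for compact $K\subset V$ and $\alpha\in H^2(V,V\setminus K)$, naturality of the cap product gives
$$f_*\big(f^*\alpha\cap[M]_{f^{-1}K}\big)=(\deg f)\,\alpha\cap[N]_K,$$
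where the subscripts denote fundamental classes localized at compact sets.

Taking $V=N\setminus A$, we get a right inverse $f^!$ to $f_*:H_1(M\setminus A')\to H_1(N\setminus A)$. It remains to see that both maps descend to the cokernels. For $f_*$ this holds because $f(B')\subset B$.

For $f^!$, choose an open neighbourhood $W\subset M\setminus A'$ of $B'$ that deformation retracts to $B'$. The open set $U=N\setminus\big(A\cup f(M\setminus W)\big)$ contains $B$, and $f^{-1}U\subset W$. Hence $f^!$ carries the image of $H_1(B)$ into the image of $H_1(W)$, which is the image of $H_1(B')$. ∎

## 4. Finitely many bases

**Proposition 2.** *Only finitely many orbifolds $O$ with $\chi(O)<0$ occur as bases of Seifert manifolds 1-dominated by $M$.*

*Proof.* Fix a triangulation of $M$, realized as a simplicial complex in a Euclidean space. Suppose it has $t$ tetrahedra and $s$ simplices in all. Let $f:M\to N$ have degree one, where $N$ has base $O$. Lift $f$ to a map $\tilde f:\widetilde M\to\widetilde N$ of universal covers.

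*Step 1: straighten over the base.* Use the hyperboloid model $\mathbb H^2\subset\mathbb R^3$, in which isometries are linear. Let $\ell:\widetilde M\to\mathbb R^3$ agree with $p\tilde f$ on vertices and be affine on each simplex. Its values lie in the convex cone $\mathbb R_{>0}\cdot\mathbb H^2$. Radial projection therefore turns $\ell$ into an equivariant map $u:\widetilde M\to\mathbb H^2$.

Slide each point $\tilde f(z)$ along the horizontal lift of the geodesic from $p\tilde f(z)$ to $u(z)$. This homotopy is equivariant, so it descends to a homotopy of $f$. We may thus assume that $p\tilde f=u$.

*Step 2: choose two fibres.* Choose one lift of each tetrahedron of $M$, and call the lifts $\sigma_1,\dots,\sigma_t$. The set $P_j=u(\sigma_j)$ is the convex hull of four points. It is covered by two geodesic triangles, so its area is at most $2\pi$.

Let $q:\mathbb H^2\to O$ be the quotient map, and put
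$$m(y)=\sum_{j=1}^t\#\big(P_j\cap q^{-1}(y)\big)\qquad(y\in O).$$
Since $q$ is a local isometry over the regular points,
$$\int_O m=\sum_j\operatorname{area}(P_j)\le2\pi t. \tag{4}$$
By (3), the mean of $m$ is at most $42t$. So $m\le42t$ on a set of positive measure. Choose distinct regular points $x,y$ in this set. Let $A,B\subset N$ be the fibres over them, and let $A',B'\subset M$ be their preimages.

*Step 3: the triple $(M,A',B')$ comes from a finite list.* The set $A'$ is the union of the images in $M$ of the sets
$$\{z\in\sigma_j:\ \ell(z)\in\mathbb Rw\},\qquad 1\le j\le t,\quad w\in P_j\cap q^{-1}(x).$$
The same holds for $B'$, with $y$ in place of $x$. Altogether there are at most $84t$ such pieces, and each is cut out of a tetrahedron of $M$ by two affine equations.

Extend these at most $168t$ affine functions to the ambient Euclidean space, and cut every simplex of $M$ along all their zero sets. This subdivides $M$ into a complex of convex cells in which $A'$ and $B'$ are subcomplexes. An open cell is determined by the open simplex containing it and by the signs ($+$, $0$ or $-$) of the functions on it. So there are at most $3^{168t}s$ cells.

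The barycentric subdivision is then a simplicial complex with at most $3^{168t}s$ vertices, containing $A'$ and $B'$ as subcomplexes. This bound does not depend on $N$ or $f$. Hence only finitely many triples $(M,A',B')$ occur up to homeomorphism, and $G(M;A',B')$ belongs to a finite list of finitely generated abelian groups.

*Step 4: read off the base.* Abelianizing (2) gives
$$G(N;A,B)\cong\mathbb Z^{\,2-\chi(F)}\oplus\mathbb Z/a_1\oplus\dots\oplus\mathbb Z/a_n.$$
By Lemma 1, this is a direct summand of a group on the list. So its rank $2-\chi(F)$ and the order $a_1\cdots a_n$ of its torsion subgroup are bounded. Since every $a_i\ge2$, only finitely many $O$ occur. ∎

## 5. Proof of the Theorem

Let $T$ be the largest order of the torsion subgroup of $H_1$ among $M$ and its finitely many double covers. A degree one map $M\to N$ is onto on $\pi_1$. So each connected double cover of $N$ pulls back to a connected double cover of $M$, which 1-dominates it. By Lemma 1,
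$$|\operatorname{Tor}H_1(N')|\le T\quad\text{whenever $N'$ is $N$ or a double cover of $N$.} \tag{5}$$

**Seifert targets.** We may discard $S^2\times S^1$ and $\mathbb{RP}^3\#\mathbb{RP}^3$. Proposition 2 and §2 then leave finitely many bases, so it suffices to bound $|e|$.

The square relation matrix in (1) has determinant $\pm e\,a_1\cdots a_n$. So if $F$ is orientable and $e\ne0$, then
$$|e|\le|e|\,a_1\cdots a_n=|\operatorname{Tor}H_1(N)|\le T.$$
If $F$ is non-orientable, apply this to the double cover with Euler number $2e$.

**Torus bundles.** Let the monodromy $\Phi$ have trace $\tau$, with $|\tau|>2$. Then $H_1(N)=\mathbb Z\oplus\operatorname{coker}(\Phi-I)$ has torsion of order $|\tau-2|$. By (5), $|\tau|\le T+2$.

Choose a primitive $v\in\mathbb Z^2$ minimizing $|\det(v,\Phi v)|$, and extend it to a basis $v,w$. Write $\Phi=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in this basis. We have $c\neq0$, since $|\tau|>2$. Replacing $w$ by $w+kv$ changes $a-d$ by $-2kc$, so we may arrange that $|a-d|\le|c|$. Minimality gives $|c|\le|b|$. Therefore
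$$\tau^2-4=\big|(a-d)^2+4bc\big|\ge3|bc|.$$
This bounds $b$, $c$ and $a-d$. Since $a+d=\tau$, only finitely many matrices occur, and hence only finitely many bundles.

**Unions of two twisted $I$-bundles.** The boundary torus of each half double covers a Klein bottle. Choose bases for the homology of the two tori in which the covering involutions act as $J=\operatorname{diag}(1,-1)$. Then $N$ is determined by the gluing matrix $Q=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in GL_2(\mathbb Z)$.

The torus bundle that double covers $N$ has as monodromy the product $JQ^{-1}JQ$ of the two involutions. Its trace is $\tau=\pm2(ad+bc)$. Since $ad-bc=\pm1$,
$$16\,abcd=\tau^2-4.$$
We have $|\tau|>2$, and (5) gives $|\tau|\le T+2$. So $abcd$ is non-zero and bounded, which bounds all four entries of $Q$. The Theorem is proved. ∎

## 6. Two by-products

Nothing in this section is needed above.

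### Finite fundamental groups

*The Theorem also holds for Seifert targets with finite fundamental group.* This recovers the result of [HWZ].

Indeed, the bound $|e|\le T$ still applies, and $\chi(O)>0$. There are three cases.

- If $O$ is a sphere with at most two cone points, then $N$ is $S^3$ or a lens space with $|H_1(N)|\le T$. There are finitely many of these.
- If $O$ is $S^2(2,2,a)$ or $\mathbb{RP}^2(a)$, then $N$ has a double cover with base $S^2(a,a)$. By (1), the order of its finite group $H_1$ is a multiple of $a$. So $a\le T$.
- Otherwise $O$ is $S^2(2,3,3)$, $S^2(2,3,4)$ or $S^2(2,3,5)$.

Soma [So] proved that $M$ maps with non-zero degree onto only finitely many closed hyperbolic 3-manifolds. Adding this, we obtain [WZ, Corollary 1]: $M$ 1-dominates only finitely many geometric 3-manifolds.

### Arbitrary non-zero degree

**Proposition 3.** *Only finitely many orbifolds $O$ with $\chi(O)<0$ occur as bases of Seifert manifolds that receive a map of non-zero degree from $M$.*

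*Proof.* If $F$ is non-orientable, pass to the induced double cover of $N$ and to a component of its pull-back to $M$. Only finitely many domains arise, and the orientation cover of $O$ determines $O$. So we may assume that $F$ is orientable.

Steps 1–3 of §4 do not use the degree. Since $f$ is onto, $m\ge1$ everywhere. Then (4) gives $-\chi(O)\le t$, which bounds the genus and $n$. It remains to bound the $a_i$.

In Step 2, choose $y$ outside the image of the edges of $M$, which has measure zero. Then $B'$ is a polygonal link transverse to the 2-skeleton, and $M\to O$ is a submersion at the points of $B'$ interior to tetrahedra.

The class $h=[B]\in H_1(N\setminus A)$ is dual to the pull-back of a generator of $H^2(F,F\setminus y)$. The pull-back of this generator to $H^2(M,M\setminus B')$ takes the value $\pm1$ on a meridian disc of each component of $B'$. So $\beta=f^!h$ is the sum of the components of $B'$, suitably oriented. By Step 3, only finitely many pairs $\big(H_1(M\setminus A'),\beta\big)$ occur up to isomorphism.

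By (1) without its last relation, $h$ has infinite order and is divisible by every $a_i$. So $\beta$ is divisible by every $a_i$. It also has infinite order, because $f_*\beta=(\deg f)h$. An element of infinite order in a finitely generated abelian group is divisible by only finitely many integers. Hence the $a_i$ are bounded. ∎

For $e=0$, Proposition 3 recovers the closed case of [WZ, Corollary 2]. For $e\ne0$, a fixed $M$ can map with non-zero degree onto infinitely many $\widetilde{SL}_2(\mathbb R)$-manifolds [BRW, §1]. The proposition shows that these have only finitely many bases.
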